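\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcl}{\mathcal}
\newcommand{\JCL}{J_{\rm CL}}

\begin{document}

\title[The Child-Langmuir law for time-dependent flows]{The Child-Langmuir law for time-dependent flows of the Euler-Poisson and Vlasov-Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Griswold, Fisch and Wurtele that the Child-Langmuir current bounds the time-averaged current of every flow emitted from rest in a planar diode. The emission and the voltage may vary arbitrarily in time, and trajectories may cross or return to the cathode. Among periodic flows, only the steady one attains the bound. The relativistic form of the law is proved as well. We then show that the corresponding statement for a nonzero emission speed is false. However small this speed is, there are periodic flows at a fixed constant voltage whose mean current is arbitrarily large. A further estimate shows that such flows must store a large charge in the gap. The upper bounds come from testing the motion with a large power of a decreasing weight. The examples come from an iteration in which the distance from the cathode is the evolution variable.
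\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Between a plane cathode $\{x=0\}$ and a plane anode $\{x=L\}$, a cold beam of charged particles obeys the pressureless Euler-Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\qquad u_t+uu_x=E,\\
&E_x=\rho,\qquad \int_0^LE(t,x)\,dx=V(t).
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the charge density, $u$ is the velocity, $E$ is the electric field, and $V$ is the applied voltage. The permittivity and the charge-to-mass ratio are normalized to one. Once trajectories cross, the first line of \eqref{EP} has to be replaced by the Vlasov equation
\begin{equation}\label{VP}
f_t+vf_x+Ef_v=0,\qquad \rho=\int_{\R}f\,dv.
\end{equation}
Particles are emitted by the cathode and absorbed by both electrodes.

Child \cite{Ch} and Langmuir \cite{La} found that a steady beam emitted from rest at the voltage $V_0>0$ carries at most the current
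\begin{equation}\label{CL}
\JCL(V_0):=\frac{4\sqrt2}{9}\,\frac{V_0^{3/2}}{L^2}.
\end{equation}
For a steady beam emitted with speed $v_0>0$, Jaff\'e \cite{Ja} obtained the limit
\begin{equation}\label{Jaffe}
\frac{2}{9L^2}\Bigl(v_0+\sqrt{v_0^2+2V_0}\Bigr)^3.
\end{equation}
The relativistic version of \eqref{CL} is due to Jory and Trivelpiece \cite{JT}. The stationary kinetic problem and its limit for small emission speeds are analyzed rigorously in \cite{GR, DR}. We refer to \cite{ZV} for a survey.

A short pulse can exceed \eqref{CL} while it lasts \cite{Va}. It is therefore natural to ask whether a well-timed emission can exceed \eqref{CL} on average. Griswold, Fisch and Wurtele \cite{GFW} conjectured that it cannot. They supported this by simulations, and derived an upper bound that is larger than $\JCL$. After the Coulomb blockade computations of \cite{ZA}, the conjecture was restricted to continuously distributed charge \cite{GFW2}. Caflisch and Rosin \cite{CR} found periodic flows with a variable voltage whose mean current exceeds the time average of the steady limit. Griswold and Fisch \cite{GF} pointed out that the conjecture is not refuted by such flows if $\JCL$ is evaluated at the maximal voltage. We know of no earlier proof, even for a constant voltage and non-crossing trajectories.

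The first part of this paper proves the conjecture. If $V(t)\le V_0$, then the charge collected up to any time $t$ is at most the initial charge plus $\JCL(V_0)t$. Nothing is assumed about the emission rate, the sign of the field at the cathode, or the order of the trajectories.

The second part concerns nonzero emission speeds, and there the answer is the opposite. Neither \eqref{Jaffe} nor any other function of $(L,V_0,v_0)$ bounds the mean current.

Our approach bears some resemblance to the work of Bae and Park \cite{BP} on steady supersonic flows of the Euler-Poisson system, which continues \cite{BDXX}. Two devices of that work have analogues here, although none of its theorems is used. The first is to test the hyperbolic part of the system with a large power of a weight that decreases along the flow, so that the derivative of the weight produces a term of favorable sign \cite[Appendix C]{BP}. We apply a weight of this kind to a large solution instead of a linearized one, and let the power tend to infinity. The outcome is a differential inequality for the rear edge of any group of particles. The second is to regard the axial variable as a time, and to restore the coupling with the Poisson equation by the Schauder theorem. We use a similar scheme to build thin layers of charge in front of the cathode, marching against the direction of emission.

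Several other ingredients are classical. Writing the field as a function of time minus the charge ahead is standard in diode theory \cite{BB, CR}. The profile of each layer is a water-bag equilibrium. Upper solutions and fixed point arguments for boundary value problems of Vlasov type appear in \cite{Po}, and in \cite{BoP} for the time-periodic case.

Section \ref{sec-main} contains the definitions and the theorems. The upper bounds are established in Section \ref{sec-upper}, and the flows with large current are constructed in Section \ref{sec-large}. An averaging lemma is proved in Appendix \ref{app}.

\section{Main Theorems}\label{sec-main}

We describe solutions through their trajectories, so that \eqref{EP} and \eqref{VP} are treated together.

\begin{definition}[Flows]\label{def-flow}
Let $v_0\ge0$ and $V\in L^\infty_{\rm loc}([0,\infty))$. A \emph{flow with voltage $V$ and emission speed at most $v_0$} consists of a measure space $(\mcl P,\pi)$ of particles, times $0\le s_p<e_p\le\infty$, and continuous paths $X_p:[0,\infty)\to[0,L]$. All of them depend measurably on $p\in\mcl P$, and the following properties hold:
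\begin{itemize}
\item[(i)] $\pi\{p:s_p\le T\}<\infty$ for every $T$.
\item[(ii)] $X_p$ is constant on $[0,s_p]$, lies in $(0,L)$ on $(s_p,e_p)$, and is identically $0$ or identically $L$ on $[e_p,\infty)$.
\item[(iii)] Let $\rho(t)$ be the restriction to $(0,L)$ of the image of $\pi$ under $p\mapsto X_p(t)$. For a.e.\ $t$, this measure has no atoms.
\item[(iv)] Let $E$ be given by the second line of \eqref{EP}. On $(s_p,e_p)$, the velocity $\dot X_p$ is absolutely continuous, and $\ddot X_p=E(t,X_p)$ a.e.
\item[(v)] Each particle is either \emph{emitted}, that is, $X_p(s_p)=0$ and $\dot X_p(s_p+)\le v_0$, or \emph{initial}, that is, $s_p=0$ and $0<X_p(0)<L$. The velocities of the initial particles at $t=0$ are bounded.
\end{itemize}
\end{definition}

The image of $\pi$ under $(X_p,\dot X_p)$ is a weak solution of \eqref{VP} in the gap. Conversely, the characteristics of a classical solution of \eqref{EP} or \eqref{VP} define a flow when the emitted charge is locally finite and the conditions in (v) hold. Unbounded densities, caustics and instantaneous bursts of emission are all allowed. Condition (iii) excludes only rigid sheets of charge, in agreement with \cite{GFW2}.

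For $0\le x<L$, we set
\begin{equation*}
M(t,x):=\pi\{X_p(t)>x\},\qquad Q(t):=\pi\{X_p(t)=L\},\qquad Q_0:=M(0,0).
\end{equation*}
Thus $Q(t)$ is the charge collected by the anode, and $Q_0$ is the initial charge in the gap. A flow is \emph{periodic with mean current $J$} if $M(t+P,x)=M(t,x)+JP$ for some $P>0$ and all $(t,x)$.

\begin{definition}[Background solutions]\label{def-back}
For $J>0$, the \emph{Child-Langmuir flow} is the steady flow in which charge is emitted at the rate $J$ and moves along $X=\frac J6(t-s)^3$. Its field is
\begin{equation*}
\bar E_J(x):=(6J^2x)^{1/3}.
\end{equation*}
Its voltage $\int_0^L\bar E_J\,dx$ increases with $J$, and it equals $V_0$ when $J=\JCL(V_0)$.
\end{definition}

\begin{problem}\label{prob}
Given $V_0>0$ and $v_0\ge0$, find the supremum of $\limsup_{t\to\infty}Q(t)/t$ over all flows with $V\le V_0$ and emission speed at most $v_0$.
\end{problem}

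\subsection{Emission from rest}

\begin{theorem}[The Child-Langmuir law]\label{thm-rest}
Let $V_0>0$ and $J=\JCL(V_0)$. Every flow with $v_0=0$ and $V(t)\le V_0$ a.e.\ has the following properties:
\begin{itemize}
\item[(a)] For all $t\ge0$ and $0\le x<L$,
\begin{equation}\label{main-bound}
Q(t)\le Q_0+Jt,\qquad M(t,x)\le Q_0+Jt+\bar E_J(L)-\bar E_J(x).
\end{equation}
\item[(b)] If the flow is periodic with mean current $J$, then $V=V_0$ a.e., and the density, the current and the field are those of the Child-Langmuir flow.
\end{itemize}
\end{theorem}

So the answer to Problem \ref{prob} for $v_0=0$ is $\JCL(V_0)$. For an initially empty gap, the bound $Q(t)/t\le\JCL(V_0)$ holds at every time.

To state the relativistic version, fix the speed of light $\mathfrak c$, and set $\mathfrak p(v):=v(1-v^2/\mathfrak c^2)^{-1/2}$. A \emph{relativistic flow} is defined as above, with the equation $\frac{d}{dt}\mathfrak p(\dot X_p)=E(t,X_p)$ and with bounded initial momenta. The field $\bar E_J^{\rm rel}$ of the steady flow is the inverse function of
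\begin{equation}\label{rel-back}
e\mapsto\frac1J\int_0^e\mathfrak p^{-1}\Bigl(\frac{r^2}{2J}\Bigr)dr .
\end{equation}
It increases continuously from $0$ to $\infty$ with $J$. The Jory-Trivelpiece current $J_{\rm rel}(V_0)$ is the value of $J$ for which $\int_0^L\bar E^{\rm rel}_J\,dx=V_0$.

\begin{theorem}[Relativistic flows]\label{thm-rel}
Every relativistic flow with $v_0=0$ and $V\le V_0$ satisfies $Q(t)\le Q_0+J_{\rm rel}(V_0)t$ for all $t\ge0$.
\end{theorem}

\subsection{Emission with nonzero speed}

\begin{theorem}[Flows with bounded stored charge]\label{thm-log}
Consider a flow with $V\le V_0$ and emission speed at most $v_0$, where $V_0,v_0>0$. Suppose that the total mass of $\rho(t)$ never exceeds $Q_*$. Then, for every $\theta\in(0,1)$ and $t\ge0$,
\begin{equation}\label{log-bound}
Q(t)\le Q_0+\frac{t}{\sqrt{1-\theta}}\,\JCL\Bigl(V_0+\kappa+\kappa\log\Bigl(1+\frac{LQ_*}{\kappa}\Bigr)\Bigr),\qquad \kappa:=\frac{v_0^2}{2\theta}.
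\end{equation}
\end{theorem}

In particular, the Child-Langmuir bound is recovered in any limit in which $v_0^2\log(2+Q_*)\to0$. The dependence on $Q_*$ cannot be removed.

\begin{theorem}[Unbounded mean current]\label{thm-large}
Let $V_0$, $v_0$ and $J_0$ be arbitrary positive constants. Then there exists a periodic flow with the constant voltage $V_0$, bounded density, emission speed at most $v_0$, and mean current at least $J_0$.
\end{theorem}

So the answer to Problem \ref{prob} is $+\infty$ for every $v_0>0$.

\begin{remark}
In the flows of Theorem \ref{thm-large}, most of the emitted charge returns to the cathode. We do not decide whether \eqref{Jaffe} bounds the mean current of flows without returning particles, nor whether the logarithm in \eqref{log-bound} is the true rate of growth. All of our results concern planar flows.
\end{remark}

\section{Upper bounds (Proofs of Theorems \ref{thm-rest}, \ref{thm-rel} and \ref{thm-log})}\label{sec-upper}

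\subsection{Outline of the proof}
Since $\rho=-\der_xM$, the Poisson equation is solved by
\begin{equation}\label{field}
E(t,x)=F(t)-M(t,x),\qquad LF(t)=V(t)+Z(t),
\end{equation}
where
\begin{equation*}
Z(t):=\int_0^LM(t,x)\,dx=\int_{\mcl P}X_p(t)\,d\pi .
\end{equation*}
By Definition \ref{def-flow}(i), $E$ is bounded on bounded time intervals. Hence the paths are uniformly Lipschitz on such intervals, and $Z$ is continuous.

We first show that an upper bound for $F$ in the past gives an upper bound for $M$ at present. By \eqref{field}, this improves the bound for $F$, and a continuity argument closes the estimate. The difficulty is that $M$ is not constant along trajectories once they cross.

\subsection{A weighted a priori estimate}

\begin{lemma}\label{lem-edge}
Let $t>0$ and $0<x<L$, and suppose that $a:=M(t,x)>Q_0$. Then there exist $0\le t_0<t_1\le t$ such that
\begin{equation}\label{edge}
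x\le v_0(t_1-t_0)+\int_{t_0}^{t_1}(t_1-s)\bigl(F(s)-a\bigr)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Let $A:=\{p:X_p(t)>x\}$, so that $\pi(A)=a$. The rear edge of this group,
\begin{equation*}
Y(s):=\essinf_{p\in A}X_p(s),\qquad 0\le s\le t,
\end{equation*}
is Lipschitz, and $Y(t)\ge x$. Since $a>Q_0$, the emitted particles in $A$ have positive measure. Let $t_0$ be the essential supremum of their emission times.

An emitted particle satisfies $X_p(s)\le v_0(s-s_p)_++C(s-s_p)_+^2$ on $[0,t]$. For each $\delta>0$, those in $A$ with $s_p>t_0-\delta$ have positive measure. Therefore
\begin{equation}\label{start}
0\le Y(s)\le v_0(s-t_0)+C(s-t_0)^2\quad\text{for $t_0\le s\le t$.}
\end{equation}
Let $t_1\in(t_0,t]$ be the first time after $t_0$ at which $Y=x$.

No particle of $A$ is absorbed by the cathode before the time $t$. So, for a.e.\ $p\in A$, we have $X_p>0$ on $(t_0,t_1)$. On arrival at the anode, the velocity jumps from a nonnegative value to zero. It follows that
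\begin{equation}\label{one-path}
\ddot X_p\le E(s,X_p)\,1_{\{X_p<L\}}\quad\text{in $\mcl D'(t_0,t_1)$.}
\end{equation}

\textbf{2.} For a large exponent $\eta>0$, we test the motion with the weight $e^{-\eta x}$. Set
\begin{equation*}
S_\eta(s):=\int_Ae^{-\eta X_p(s)}d\pi,\qquad Y_\eta:=-\frac1\eta\log S_\eta,
\end{equation*}
and let $\langle\cdot\rangle_\eta$ denote the average over $A$ with respect to the probability measure $S_\eta^{-1}e^{-\eta X_p(s)}d\pi$. By \eqref{one-path},
\begin{equation*}
\dot S_\eta=-\eta S_\eta\langle\dot X\rangle_\eta,\qquad
\ddot S_\eta\ge S_\eta\bigl\langle\eta^2\dot X^2-\eta E(s,X)1_{\{X<L\}}\bigr\rangle_\eta .
\end{equation*}
Since $S_\eta$ is positive and Lipschitz, we obtain $\dot Y_\eta=\langle\dot X\rangle_\eta$ and
\begin{equation}\label{weighted}
\ddot Y_\eta+\eta\bigl\langle(\dot X-\dot Y_\eta)^2\bigr\rangle_\eta\le\bigl\langle E(s,X)1_{\{X<L\}}\bigr\rangle_\eta\quad\text{in $\mcl D'(t_0,t_1)$.}
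\end{equation}
The second term on the left accounts for all crossings, and it has the favorable sign.

\textbf{3.} Let $\eta\to\infty$. For each $s\in(t_0,t_1)$, we have $Y_\eta(s)\to Y(s)$. Moreover, the set $\{Y(s)\le X_p(s)<Y(s)+\delta\}$ has probability tending to one for every $\delta>0$. The function $E(s,\cdot)$ is right-continuous, and $Y(s)<L$. Hence the right-hand side of \eqref{weighted} converges boundedly to $F(s)-M(s,Y(s))$.

For a.e.\ $s$, the set $\{p\in A:X_p(s)=Y(s)\}$ is null. This follows from Definition \ref{def-flow}(iii) if $Y(s)>0$, and from Step 1 if $Y(s)=0$. Thus $M(s,Y(s))\ge a$, and
\begin{equation*}
\ddot Y\le F-a\quad\text{in $\mcl D'(t_0,t_1)$.}
\end{equation*}
In particular, $Y$ is semiconcave. By \eqref{start}, $Y(t_0)=0$ and $\dot Y(t_0+)\le v_0$. Two integrations give \eqref{edge}.
\end{proof}

Given $J>0$, we define an increasing function $\beta$ on $(0,L]$ by
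\begin{equation*}
\beta(x):=\begin{cases}\bar E_J(x)&\text{if $v_0=0$},\\ (1-\theta)^{1/3}\bar E_J(x)-\kappa/x&\text{if $v_0>0$},\end{cases}
\end{equation*}
with $\theta$ and $\kappa$ as in Theorem \ref{thm-log}.

\begin{lemma}[Comparison with the background solution]\label{lem-comp}
Let $t\ge0$ and $c\in\R$. If $F(s)\le Js+c$ for a.e.\ $s\in(0,t)$, then
\begin{equation}\label{comp}
M(t,x)\le\max\{Q_0,\ Jt+c-\beta(x)\}\quad\text{for $0<x<L$.}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $a:=M(t,x)>Q_0$, which forces $t>0$. Apply Lemma \ref{lem-edge}, and set $\tau:=t_1-t_0$. Inserting the bound for $F$ into \eqref{edge} gives
\begin{equation*}
x\le v_0\tau+\tfrac12(Jt_1+c-a)\tau^2-\tfrac13J\tau^3,
\end{equation*}
that is,
\begin{equation}\label{chain}
Jt+c-a\ge J(t-t_1)+\frac{2x}{\tau^2}+\frac{2J\tau}{3}-\frac{2v_0}{\tau}.
\end{equation}
The inequality of arithmetic and geometric means yields
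\begin{equation}\label{amgm}
\frac{2x}{\tau^2}+\frac{2J\tau}3\ge\bar E_J(x),\quad\text{with equality only for $J\tau=\bar E_J(x)$.}
\end{equation}
This settles the case $v_0=0$. If $v_0>0$, we apply \eqref{amgm} with $(1-\theta)x$ in place of $x$, and use $2\theta x\tau^{-2}-2v_0\tau^{-1}\ge-\kappa/x$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-rest}(a) and Theorem \ref{thm-log}}\label{sub-close}

\textbf{1.} Fix $J>0$, and set $c:=Q_0+\beta(L)$. Let $\tilde\beta:=\beta$ if $v_0=0$, and $\tilde\beta:=\max\{\beta,\beta(L)-Q_*\}$ if $v_0>0$. Suppose that $F(s)\le Js+c$ a.e.\ on $(0,t)$. Because $\beta$ is increasing, the maximum in \eqref{comp} equals its second entry. Letting $x\to L$, and using $M(t,x)\le Q(t)+Q_*$ in the case $v_0>0$, we get
\begin{equation}\label{both}
Q(t)\le Q_0+Jt,\qquad M(t,x)\le Jt+c-\tilde\beta(x).
\end{equation}

\textbf{2.} \emph{Claim: If $\int_0^L\tilde\beta\,dx>V_0$, then \eqref{both} holds for all $t\ge0$.}

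It suffices to show that $Z(t)<L(Jt+c)-V_0$ for all $t$, because then \eqref{field} gives $F(t)\le Jt+c$ a.e. Otherwise, let $t_*\ge0$ be the first time at which this strict inequality fails. Then $F(s)\le Js+c$ a.e.\ on $(0,t_*)$, so \eqref{both} holds at $t_*$. Integration in $x$ gives
\begin{equation*}
Z(t_*)\le L(Jt_*+c)-\int_0^L\tilde\beta\,dx<L(Jt_*+c)-V_0,
\end{equation*}
which is a contradiction.

\textbf{3.} If $v_0=0$, the claim applies to every $J>\JCL(V_0)$. We let $J$ decrease to $\JCL(V_0)$ and obtain \eqref{main-bound}. The case $x=0$ follows by right-continuity.

If $v_0>0$, then
\begin{equation*}
\tilde\beta(x)\ge\bar E_{J\sqrt{1-\theta}}(x)-\min\Bigl\{\frac\kappa x,\ \frac\kappa L+Q_*\Bigr\}.
\end{equation*}
The integral of the minimum over $(0,L)$ equals $\kappa+\kappa\log(1+LQ_*/\kappa)$. So the claim applies whenever $J$ exceeds the coefficient of $t$ in \eqref{log-bound}. This proves Theorem \ref{thm-log}. \qed

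\subsection{Proof of Theorem \ref{thm-rest}(b)}
The function $Z(t)-LJt$ is continuous and periodic. Write its maximum as $Lc-V_0$, and let $\mcl T$ be the set of times at which it is attained. By \eqref{field}, $F(s)\le Js+c$ a.e.

Take $t\in\mcl T$ so large that $Q(t)>Q_0$. Lemma \ref{lem-comp} gives $M(t,x)\le Jt+c-\bar E_J(x)$. Both sides have the same integral over $(0,L)$, so they agree for a.e.\ $x$. Fix such an $x>L/2$. Then equality holds in \eqref{chain} and \eqref{amgm}. Consequently $t_1=t$, $t-t_0=\bar E_J(x)/J$, and $F(s)=Js+c$ for a.e.\ $s\in(t_0,t)$. By \eqref{field}, this forces $V=V_0$ a.e.\ on $(t_0,t)$ and $[t_0,t]\subset\mcl T$.

The length $t-t_0$ is at least $\bar E_J(L/2)/J$. Since $\mcl T$ is periodic, repeating the argument shows that $\mcl T=[0,\infty)$. Therefore $V=V_0$ and $F=Jt+c$ a.e., and $M(t,x)=Jt+c-\bar E_J(x)$. The density $-\der_xM$, the current $\der_tM$ and the field $F-M$ are thus those of the Child-Langmuir flow. \qed

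\subsection{Proof of Theorem \ref{thm-rel}}
The equation of motion is $\ddot X=\alpha(\dot X)E$ with $\alpha:=1/\mathfrak p'\in(0,1]$. On bounded time intervals, the speeds stay away from $\mathfrak c$. Steps 1 and 2 in the proof of Lemma \ref{lem-edge} remain valid, with the factor $\alpha(\dot X)$ inserted on the right-hand sides of \eqref{one-path} and \eqref{weighted}.

Integrating \eqref{weighted} gives $\int_{t_0}^{t_1}\langle(\dot X-\dot Y_\eta)^2\rangle_\eta\,ds\le C/\eta$. The functions $Y_\eta$ are uniformly semiconcave, so $\dot Y_\eta\to\dot Y$ a.e. Hence the right-hand side of \eqref{weighted} converges in $L^1$ to $\alpha(\dot Y)E(s,Y)$, and $\ddot Y\le\alpha(\dot Y)(F-a)$. The singular part of $\ddot Y$ is nonpositive. The chain rule for functions of bounded variation then yields
\begin{equation*}
\frac{d}{ds}\mathfrak p(\dot Y)\le F-a,\qquad \dot Y(t_0+)\le0.
\end{equation*}
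If $F(s)\le Js+c$, it follows that $\mathfrak p(\dot Y(s))\le(Js+c-a)_+^2/(2J)$. Integrating once more and recalling \eqref{rel-back}, we obtain $\bar E_J^{\rm rel}(x)\le Jt+c-a$. So Lemma \ref{lem-comp} holds with $\beta=\bar E_J^{\rm rel}$, and \S\ref{sub-close} applies without change. \qed

\section{Flows with large mean current (Proof of Theorem \ref{thm-large})}\label{sec-large}

\subsection{Outline of the proof}
A thin layer of particles that leave the cathode and return to it creates a potential barrier, whose height $\mu$ is comparable to the emission energy. The voltage across the rest of the gap is then $V_0+\mu$. In a steady flow this gain is cancelled, because the transmitted particles have to climb the barrier. We instead switch the layer off during short time windows, and emit the transmitted beam only in these windows.

The layer can be fed in short bursts as well. So a much thinner layer can be placed between it and the cathode, and switched off during those bursts. With $n$ nested layers, the beam sees the voltage $V_0+n\mu$ for most of the time, although no particle has to climb more than one barrier.

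We now fix the constants. Set $w:=v_0/2$. For $J>0$ and $0\le G<\sqrt{2Jw}$, let
\begin{equation*}
\bar u(\tau):=w-G\tau+\tfrac12J\tau^2,\qquad \bar x(\tau):=\int_0^\tau\bar u,\qquad
\mcl V(J,G):=\int_0^L\bigl(J\bar\tau(x)-G\bigr)dx,
\end{equation*}
where $\bar\tau$ is the inverse function of $\bar x$. Thus $\mcl V$ is the voltage of the steady beam with current $J$, emission speed $w$ and cathode field $-G$. It is continuous in $(J,G)$. For $G=0$, we have $J\bar\tau(x)\ge\min\{Jx/(2w),(3J^2x)^{1/3}\}$, so $\mcl V(J,0)\to\infty$ as $J\to\infty$. We may therefore fix $J\ge3J_0$, $n\in\mathbb N$ and $\mu$ such that
\begin{equation}\label{nmu}
n\mu=\mcl V(J,0)-\tfrac32V_0,\qquad 0<\mu\le\tfrac14v_0^2.
\end{equation}

In this section, $C$ denotes constants that depend only on $(L,V_0,v_0,J,n,\mu)$. The remaining parameters are chosen in the order $\eps,P,\ell_1,\nu_1,\dots,\ell_n,\nu_n$. We set
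\begin{equation*}
G:=\sqrt{\eps Jw},\qquad K:=1+\frac{n\mu}L,\qquad G_0:=K+2,
\end{equation*}
and we always take $\eps>0$ so small that
\begin{equation}\label{eps}
G\le1,\qquad (1+\eps)^4+4n\eps^3\le2.
\end{equation}
The flow will be constructed for all $t\in\R$.

\subsection{The transmitted beam}
For a period $P\in(0,\eps]$, define the iteration set
\begin{equation*}
\mcl H:=\Bigl\{h\in C(\R):\ \text{$h$ is $P$-periodic},\ \int_0^Ph\,dt=0,\ -K\le h\le\frac G4\Bigr\}.
\end{equation*}
For $h\in\mcl H$, the primitive $H(t):=\int_0^th$ is periodic, and $|H|\le KP$.

We label the beam by $a\in\R$, with Lebesgue measure as the charge. The particle $a$ is emitted at the time
\begin{equation*}
s(a):=mP+\eps\Bigl(\frac aJ-mP\Bigr)\quad\text{if $mP\le\frac aJ<(m+1)P$, $m\in\Z$.}
\end{equation*}
Its path is the truncation to $[0,L]$ of
\begin{equation*}
X_h(t,a):=\int_{s(a)}^t\Bigl(\bar u\bigl(r-\tfrac aJ\bigr)+H(r)\Bigr)dr .
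\end{equation*}
For $0\le x\le L$, set
\begin{equation*}
M_h(t,x):=\sup\{a:X_h(t,a)>x\},\qquad E_h(t,x):=Jt-G+h(t)-M_h(t,x).
\end{equation*}

\begin{lemma}\label{lem-beam}
If $P$ is sufficiently small depending on $\eps$, then the following properties hold for all $h\in\mcl H$:
\begin{itemize}
\item[(a)] $M_h$ is Lipschitz in $(t,x)$ uniformly in $h$, and it depends continuously on $h$ in the supremum norm. Also, $M_h(t+P,x)=M_h(t,x)+JP$.
\item[(b)] The beam has the density $\der_xE_h$. Its particles solve $\ddot X=E_h(t,X)$ in the gap, and their emission speeds are at most $v_0$.
\item[(c)] $\int_0^LE_h\,dx=Lh(t)+\mcl V(J,G)+r_h(t)$, where $|r_h|\le CP$. The function $r_h$ is periodic, is Lipschitz uniformly in $h$, and depends continuously on $h$.
\item[(d)] The function $g_h(t):=-E_h(t,0)$ satisfies $G/2\le g_h\le G_0$. If $t$ does not belong to
\begin{equation*}
W_0:=[0,2\eps P]+P\Z,
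\end{equation*}
then there is no beam particle in $0<x\le\eps Pw/2$, and $E_h=-g_h(t)$ there.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\bar u\ge w-G^2/(2J)=(1-\eps/2)w$ and $-P\le s(a)-a/J\le0$. So, for small $P$, we get $\der_tX_h\ge w/2$, and the emission speed is $w+O(P)\le v_0$. For $a\notin JP\Z$,
\begin{equation*}
-J\der_aX_h=\bar u\bigl(t-\tfrac aJ\bigr)-(1-\eps)\bar u\bigl(s(a)-\tfrac aJ\bigr)+\eps H(s(a))\ge\frac{\eps w}2-CP\ge\frac{\eps w}4.
\end{equation*}
At $a\in JP\Z$, the function $s$ jumps upward, so $X_h$ jumps downward. Thus $X_h(t,\cdot)$ is strictly decreasing with a uniform lower bound on its slope, and $M_h(t,X_h(t,a))=a$.

A particle spends at most the time $2L/w$ in the gap. On such time intervals, $X_h$ is uniformly Lipschitz in $t$ and in $h$. Together with $X_h(t+P,a+JP)=X_h(t,a)$, this proves (a). Statement (b) follows from $\der_t^2X_h=Jt-a-G+h$.

For bounded $t-a/J$, we have $|X_h(t,a)-\bar x(t-a/J)|\le CP$. Since $\bar u\ge w/2$, it follows that $|M_h(t,x)-Jt+J\bar\tau(x)|\le CP$. This gives (c) with $r_h=\int_0^L(Jt-J\bar\tau-M_h)\,dx$.

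Finally, $M_h(t,0)=\sup\{a:s(a)<t\}$ lies in $[Jt,Jt+JP]$. Hence $3G/4\le g_h\le K+G+JP\le G_0$. The rest of (d) holds because the emission times lie in $[0,\eps P]+P\Z$, and the speed is at least $w/2$.
\end{proof}

\subsection{The layers}
Near the cathode, we use the depth $y:=y_n-x$, where $y_n$ is the total thickness of the layers. The $k$-th layer is $y_{k-1}\le y\le y_k$, with $y_0=0$ and $y_k=y_{k-1}+\ell_k$. So the cathode is at $y=y_n$. In the $k$-th layer, we write $z:=y-y_{k-1}$.

A particle in a retarding field $g=-E$ satisfies
\begin{equation}\label{orbit}
\ddot y=g(t,y).
\end{equation}
Suppose that $g$ is continuous on $\R^2$, Lipschitz in $y$, and bounded between positive constants. Then each orbit of \eqref{orbit} has a unique \emph{turning point} $(\sigma,\xi)$, at which $y(\sigma)=\xi$ and $\dot y(\sigma)=0$. If $\xi<\bar y$, then the orbit passes the depth $\bar y$ twice. We call the earlier time $\vartheta$ its \emph{entrance time} at $\bar y$, and we denote its speed at that time by $q$. The flow of \eqref{orbit} preserves area in the $(y,v)$-plane, where $v=\dot y$. By computing the flux of the divergence-free field $(1,v,g)$ through $\{v=0\}$ and $\{y=\bar y\}$, we find that the area of a set of orbits is given by
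\begin{equation}\label{area}
dy\,dv=g(\sigma,\xi)\,d\sigma\,d\xi=q\,dq\,d\vartheta .
\end{equation}

Fix a continuous $1$-periodic function $\gamma\ge0$ that has mean value one and vanishes outside $[0,\eps]+\Z$. The next lemma says that feeding a layer in rapid bursts has the same effect as feeding it steadily. Its proof is given in Appendix \ref{app}.

\begin{lemma}[Averaging]\label{lem-avg}
Fix $\bar y$, $0<g_1\le g_2$, $R>0$, and a compact set $\mcl C\subset L^1((-\infty,\bar y)\times\R)$. Let $g$ be continuous, with $g_1\le g\le g_2$ and $|\der_yg|\le R$ for $y\le\bar y$. Let $\vartheta(t,y,v)$ be the entrance time at $\bar y$ of the orbit that passes through $(y,v)$ at the time $t$. Then
\begin{equation*}
\lim_{\nu\to\infty}\iint\varphi(y,v)\bigl(\gamma(\nu\vartheta(t,y,v))-1\bigr)\,dy\,dv=0
\end{equation*}
uniformly with respect to $t$, $g$ and $\varphi\in\mcl C$.
\end{lemma}

The $k$-th layer is modeled on the potential $\phi_k$ given by
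\begin{equation}\label{profile}
\phi_k(z):=\mu\Bigl(\frac z{\ell_k}\Bigr)^4,\qquad \Lambda_k:=\frac{3\sqrt{2\mu}}{\ell_k^2},\qquad\text{so that}\quad \phi_k''=2\Lambda_k\sqrt{2\phi_k}.
\end{equation}
For $z,b\in[0,\ell_k]$ and $c\in[0,1]$, let
\begin{equation*}
S_k(z,c,b):=\bigl\{(y_{k-1}+z',v):\ 0<z'<z,\ \tfrac12v^2<c\,\phi_k(z'+b)\bigr\}.
\end{equation*}
By \eqref{profile}, the area of this set satisfies
\begin{equation}\label{area-S}
\Lambda_k|S_k(z,c,b)|=\sqrt c\,\bigl(\phi_k'(z+b)-\phi_k'(b)\bigr).
\end{equation}
We also introduce the quantities
\begin{gather*}
\tau_k:=\sqrt{\frac{8\ell_k}G},\qquad R_k:=4\sqrt{n\mu}\,\Lambda_k\|\gamma\|_\infty,\qquad
c_{k,i}:=\Bigl(\frac{G\ell_k}{8\mu}\Bigr)^{2^{-i}}\quad(i=0,1,2,\dots),\\
B_0:=0,\qquad B_k:=4\mu\sum_{j=1}^k\Bigl(\Lambda_j\tau_j\|\gamma\|_\infty+\frac1{\ell_j}\Bigr),
\end{gather*}
and the periodic sets of times
\begin{equation*}
W_k:=\{t:\nu_kt\in[-\eps,\eps]+\Z\},\qquad U_k:=W_0\cup\dots\cup W_{k-1}.
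\end{equation*}
The $k$-th layer will be switched off on $U_k$. Note that $U_k$ and $B_{k-1}$ depend only on the preceding layers.

For $k=1,\dots,n$ in turn, we choose $\ell_k>0$ so small that the following conditions hold:
\begin{itemize}
\item[($L_1$)] $\ell_1\le\min\{\eps Pw/4,L/4\}$. If $k\ge2$, then $\ell_k\le\ell_{k-1}/2$ and $\tau_k\le\eps/\nu_{k-1}$.
\item[($L_2$)] $\phi_k'(\eps\ell_k)=4\mu\eps^3/\ell_k\ge B_{k-1}+2G_0$.
\item[($L_3$)] For $i_k:=\lfloor\tau_k^{-1/2}\rfloor$, we have $c_{k,i_k}\ge1-\eps$. Also, the set of times with $0<\dist(t,U_k)<(i_k+1)\tau_k$ has measure at most $\eps P$ in each period.
\end{itemize}
Condition ($L_3$) can be met because $2^{-i_k}\log\ell_k\to0$ and $(i_k+1)\tau_k\to0$ as $\ell_k\to0$, while $U_k$ has finitely many components in each period. Conditions ($L_1$) and ($L_2$) imply that
\begin{equation}\label{thin}
y_n-y_{k-1}<2\ell_k,\qquad G\ell_k\le2\mu\eps^3,\qquad c_{k,i}<1.
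\end{equation}
After $\ell_k$ is fixed, we apply Lemma \ref{lem-avg} with $\bar y=y_k$, $g_1=G/2$, $g_2=8\mu/\ell_k$ and $R=R_k$. The indicator functions of the sets $S_k(z,c,b)$ form a compact subset of $L^1$. So we can choose $\nu_k\in P^{-1}\mathbb N$ such that the following holds:
\begin{itemize}
\item[($L_4$)] For all such fields $g$, all $t$ and all $(z,c,b)$, the entrance time $\vartheta_k$ at $y_k$ satisfies
\begin{equation*}
\Lambda_k\Bigl|\iint_{S_k(z,c,b)}\bigl(\gamma(\nu_k\vartheta_k)-1\bigr)\,dy\,dv\Bigr|\le\frac G2 .
\end{equation*}
\end{itemize}

\subsection{The iteration map}
The unknown $N(t,y)$ will be the charge of the layers at depths less than $y$. Let $\mcl N$ be the set of continuous functions $N\ge0$ on $\R\times[0,y_n]$ that are $P$-periodic in $t$, vanish at $y=0$, and satisfy the following in the $k$-th layer for each $k$:
\begin{itemize}
\item[($N_1$)] $|\der_yN|\le R_k$;
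\item[($N_2$)] $N\le\phi_k'(z+\eps\ell_k)-G_0$;
\item[($N_3$)] for each $i\ge0$, $N\ge c_{k,i}\phi_k'(z)-G/2$ whenever $\dist(t,U_k)\ge(i+1)\tau_k$.
\end{itemize}
This set is closed and convex. It is nonempty, since it contains the function that equals $\sum_{j<k}4\mu/\ell_j+\phi_k'(z)$ in the $k$-th layer. Here ($N_2$) follows from ($L_2$) and $\phi_k'(z+b)\ge\phi_k'(z)+\phi_k'(b)$.

Given $(h,N)\in\mcl H\times\mcl N$, we set $g:=g_h+N$, and extend $N$ as a constant in $y$ on each side of $[0,y_n]$. By Lemma \ref{lem-beam}(d), $g\ge G/2$. In the $k$-th layer, we have
\begin{equation}\label{g-bounds}
g\le\phi_k'(z+\eps\ell_k),\qquad\text{and}\qquad g\ge c_{k,i}\phi_k'(z)\ \text{ if $\dist(t,U_k)\ge(i+1)\tau_k$.}
\end{equation}
In particular, $g\le8\mu/\ell_k$ and $|\der_yg|\le R_k$ for $y\le y_k$. So ($L_4$) applies to $g$.

An orbit of \eqref{orbit} is said to be \emph{of level $k$} if its turning point satisfies
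\begin{equation*}
y_{k-1}<\xi<y_k\qquad\text{and}\qquad\dist(\sigma,U_k)\ge\tau_k.
\end{equation*}
Let $f(t,y,v):=\Lambda_k\gamma(\nu_k\vartheta_k)$ on the orbits of level $k$, for $k=1,\dots,n$, and let $f:=0$ on all other orbits. Then $f$ is a $P$-periodic solution of $f_t+vf_y+gf_v=0$. We define
\begin{equation}\label{map}
\begin{gathered}
\tilde N(t,y):=\int_0^y\!\!\int_\R f(t,y',v)\,dv\,dy',\qquad D(t):=\int_0^{y_n}\tilde N(t,y)\,dy,\\
\tilde h:=\frac1L\Bigl(D-r_h-\overline{D-r_h}\Bigr),
\end{gathered}
\end{equation}
where the bar denotes the mean value over a period.

\begin{lemma}\label{lem-level}
In the region $y<y_n$, the orbits of level $k$ have the following properties:
\begin{itemize}
\item[(a)] They are present only for $|t-\sigma|<\tau_k$. In particular, they are absent for $t\in U_k$.
\item[(b)] Their speeds are at most $2\sqrt{n\mu}$.
\item[(c)] At any time, the total charge of the levels $1,\dots,k$ is at most $B_k$.
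\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) follows from $y(t)-\xi\ge\frac G4(t-\sigma)^2$ and \eqref{thin}.

On each of the two monotone arcs of an orbit, we have $d(\frac12v^2)=g\,dy$. By \eqref{g-bounds} and \eqref{eps}, the integral of $\sup_tg$ over one layer is at most $\mu(1+\eps)^4\le2\mu$. This gives (b).

By (a) and \eqref{area}, the charge of level $j$ is at most $\Lambda_j\|\gamma\|_\infty\cdot2\tau_j\cdot2\mu$. This gives (c).
\end{proof}

\begin{lemma}\label{lem-map}
If $\eps$ is sufficiently small, then $(h,N)\mapsto(\tilde h,\tilde N)$ is a continuous map of $\mcl H\times\mcl N$ into itself for the supremum norm, and its image is relatively compact. Furthermore,
\begin{equation}\label{D-bounds}
0\le D\le n\mu+C\eps,\qquad \overline D\ge n\mu-C\eps.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Only the levels $j\le k$ enter the $k$-th layer, and $\Lambda_j\le\Lambda_k$ for these. Hence Lemma \ref{lem-level}(b) gives $0\le\der_y\tilde N\le R_k$, which is ($N_1$).

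\textbf{2.} By \eqref{g-bounds}, an orbit of level $k$ satisfies $\frac12v^2<\phi_k(z+\eps\ell_k)$ in the $k$-th layer. So the part of this level with depth less than $y_{k-1}+z$ lies in $S_k(z,1,\eps\ell_k)$. By Lemma \ref{lem-level}(c), ($L_4$) and \eqref{area-S},
\begin{equation*}
\tilde N\le B_{k-1}+\phi_k'(z+\eps\ell_k)-\phi_k'(\eps\ell_k)+\frac G2 .
\end{equation*}
Then ($L_2$) yields ($N_2$).

\textbf{3.} For $i=0$, condition ($N_3$) is trivial, because $c_{k,0}\phi_k'\le G/2$ in the $k$-th layer. Let $i\ge0$ and $\dist(t,U_k)\ge(i+2)\tau_k$. Take a point of $S_k(z,c_{k,i},0)$ at the time $t$, and follow its orbit toward the turning point, forward or backward in time.

Since $g\ge G/2$, this arc can stay in the $k$-th layer for a time less than $\tau_k$ only. So the lower bound in \eqref{g-bounds} holds along it with the index $i$. Consequently, the quantity $\frac12v^2-c_{k,i}\phi_k$ does not increase along the arc, and it stays negative. The arc therefore cannot reach $y=y_{k-1}$. Its turning point lies in the $k$-th layer, and $\dist(\sigma,U_k)\ge\tau_k$.

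We have shown that $S_k(z,c_{k,i},0)$ consists of orbits of level $k$. By ($L_4$) and \eqref{area-S},
\begin{equation*}
\tilde N\ge\sqrt{c_{k,i}}\,\phi_k'(z)-\frac G2=c_{k,i+1}\phi_k'(z)-\frac G2 .
\end{equation*}
This is ($N_3$) with the index $i+1$. Hence $\tilde N\in\mcl N$.

\textbf{4.} The upper bound in \eqref{D-bounds} follows from ($N_2$). The set $U_k$ has measure at most $2k\eps P$ in each period. So ($L_3$) shows that $\dist(t,U_k)\ge(i_k+1)\tau_k$ except on a set of measure at most $(2n+1)\eps P$ in each period. At these times, ($N_3$) and \eqref{thin} give
\begin{equation*}
\int_{y_{k-1}}^{y_k}\tilde N\,dy\ge(1-\eps)\mu-\frac{G\ell_k}2\ge(1-2\eps)\mu .
\end{equation*}
Summation over $k$ proves the lower bound in \eqref{D-bounds}.

Since $|r_h|\le CP\le C\eps$, we conclude that
\begin{equation*}
-\frac{n\mu}L-C\eps\le\tilde h\le C\eps .
\end{equation*}
Recall that $G=\sqrt{\eps Jw}$. Thus $-K\le\tilde h\le G/4$ for small $\eps$, and $\tilde h\in\mcl H$.

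\textbf{5.} The function $\der_t\tilde N=-\int vf\,dv$ is bounded independently of $(h,N)$. Therefore $\tilde N$ and $\tilde h$ are uniformly Lipschitz, and the image is relatively compact.

Suppose that a sequence in $\mcl H\times\mcl N$ converges. Then the fields $g$ converge uniformly. So do the orbits on bounded time intervals, and the functions $\sigma$, $\xi$, $\vartheta_k$ converge pointwise. By \eqref{area}, the orbits with $\xi\in\{y_0,\dots,y_n\}$ or $\dist(\sigma,U_k)=\tau_k$ form a null set. Hence $f(t,\cdot,\cdot)$ converges a.e.\ for each $t$, with a uniform bound and a bounded support in $\{y<y_n\}$. It follows that $\tilde N$ converges pointwise, and uniformly by the Lipschitz bound. With Lemma \ref{lem-beam}(c), this proves the continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}}

\textbf{1.} \emph{(The flow.)} By Lemma \ref{lem-map} and the Schauder fixed point theorem, there is $(h,N)\in\mcl H\times\mcl N$ with $\tilde h=h$ and $\tilde N=N$. As particles, we take the beam together with the orbits of the levels $1,\dots,n$. The latter carry the charge $f\,dy\,dv$, and they are followed while $x=y_n-y>0$. Define
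\begin{equation*}
E(t,x):=E_h(t,x)-N(t,y_n-x),
\end{equation*}
where $N=0$ for $y\le0$. Then $\der_xE$ is the total density, which is bounded.

By ($L_1$), $y_n\le\eps Pw/2$. If $t\in W_0$, then $N(t,\cdot)=0$ by Lemma \ref{lem-level}(a). If $t\notin W_0$, then the beam lies in $x>y_n$, and $E=-g$ for $x\le y_n$, by Lemma \ref{lem-beam}(d). So the beam always feels the field $E_h$, and the other particles always feel the field $-g$. Thus all of them solve $\ddot X=E(t,X)$. Restricting to $t\ge0$, we obtain a periodic flow with mean current $J$.

\textbf{2.} \emph{(The emission speed.)} The beam is covered by Lemma \ref{lem-beam}(b). Consider an orbit of level $j$ on which $f>0$. Its entrance time at $y_j$ satisfies $\nu_j\vartheta_j\in[0,\eps]+\Z$. If $j<n$, then its trip from the cathode to $y_j$ takes a time less than $\tau_{j+1}\le\eps/\nu_j$, by \eqref{thin} and $g\ge G/2$. So the whole trip takes place at times in $W_j$.

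Let $k>j$. Since $W_j\subset U_k$, the level $k$ is absent during the trip. The levels above $k$ lie deeper than $y_k$. Hence Lemma \ref{lem-level}(c) and ($L_2$) show that the field met in the $k$-th layer is at most $G_0+B_{k-1}\le4\mu\eps^3/\ell_k$. In the $j$-th layer, we use \eqref{g-bounds}. By \eqref{eps} and \eqref{nmu}, the emission speed $v$ satisfies
\begin{equation*}
\tfrac12v^2\le\mu(1+\eps)^4+4n\mu\eps^3\le2\mu\le\tfrac12v_0^2 .
\end{equation*}

\textbf{3.} \emph{(The voltage.)} By Lemma \ref{lem-beam}(c) and \eqref{map},
\begin{equation*}
\int_0^LE\,dx=Lh+\mcl V(J,G)+r_h-D=\mcl V(J,G)-\overline{D-r_h}=:V_1 .
\end{equation*}
This is a constant. By \eqref{nmu} and \eqref{D-bounds},
\begin{equation*}
\bigl|V_1-\tfrac32V_0\bigr|\le|\mcl V(J,G)-\mcl V(J,0)|+C\eps .
\end{equation*}
We fix $\eps$ so small that $V_0\le V_1\le2V_0$.

Finally, let $\lambda:=\sqrt{V_0/V_1}\in[2^{-1/2},1]$. The paths $X_p(\lambda t)$ with the measure $\lambda^2\pi$ form a periodic flow with the constant voltage $V_0$. Its emission speed is at most $\lambda v_0\le v_0$, and its mean current is $\lambda^3J\ge J/3\ge J_0$. \qed

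\appendix
\section{Proof of Lemma \ref{lem-avg}}\label{app}

The entrance time depends only on the values of $g$ in $y\le\bar y$. So we may replace $g(t,y)$ by $g(t,\min\{y,\bar y\})$. Because $\gamma$ is bounded and $\mcl C$ is compact, it suffices to treat a single function $\varphi\in C_c^1((-\infty,\bar y)\times\R)$.

Let $\mcl F_{t,s}$ be the flow map of \eqref{orbit} from the time $s$ to the time $t$. By \eqref{area}, the integral in the lemma equals
\begin{equation*}
\int_{-\infty}^t\bigl(\gamma(\nu s)-1\bigr)\Psi(s)\,ds,\qquad \Psi(s):=\int_0^\infty\varphi\bigl(\mcl F_{t,s}(\bar y,-q)\bigr)\,q\,dq .
\end{equation*}
Below, $C'$ depends only on $(\varphi,\bar y,g_1,g_2,R)$.

Consider an orbit that lies in the support of $\varphi$ at the time $t$. Since $g\ge g_1$, its turning point satisfies $|t-\sigma|+|\xi|\le C'$. Using $g_1\le g\le g_2$ once more, we get $(t-\vartheta)+q\le C'$. So the integrand defining $\Psi$ vanishes unless $(t-s)+q\le C'$. On this set, Gr\"onwall's inequality shows that $\mcl F_{t,s}(\bar y,-q)$ is Lipschitz in $s$ with constant $C'$.

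Therefore $\Psi$ is Lipschitz with constant $C'$, vanishes for $s\le t-C'$, and satisfies $\Psi(t)=0$. The function $\gamma-1$ has a bounded primitive. An integration by parts now bounds the integral by $C'\|\gamma\|_\infty/\nu$. \qed

\end{document}
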